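\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\statement}[2]{\par\medskip\noindent\textbf{#1.}\ {\itshape #2}\par\medskip}

\title{A short proof of global existence and uniqueness for wave maps in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an explicit gauge for a map from $\R\times\R^n$ into a compact Riemannian manifold by solving a linear ordinary differential equation, and show that only its first derivatives need to be estimated. We obtain a short proof of global existence and uniqueness of wave maps with small data in $\dot H^{n/2}\times\dot H^{n/2-1}$, $n\ge4$. In particular we recover the theorem of Nahmod, Stefanov and Uhlenbeck for compact Lie groups and symmetric spaces.
\end{abstract}

\maketitle

\section*{0. Introduction}

Wave maps are the harmonic maps of Minkowski space into a Riemannian manifold, and their Cauchy problem on $\R\times\R^n$ is critical in $\dot H^{n/2}\times\dot H^{n/2-1}$. The local theory above this regularity is due to Klainerman and Machedon \cite{KM} and to Klainerman and Selberg \cite{KS}. Tataru \cite{Tat} reached the critical exponent in a Besov space.

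The critical Sobolev space calls for a change of gauge. Tao \cite{Tao1} found one for spheres when $n\ge5$, and Klainerman and Rodnianski \cite{KR} treated more general targets. Nahmod, Stefanov and Uhlenbeck \cite{NSU} proved global existence and uniqueness for small critical data when $n\ge4$ and the target is a compact Lie group or symmetric space. Shatah and Struwe \cite{SS} did so independently for targets of bounded geometry. Theirs is the simplest proof we know of.

In this paper we give a simpler one, for all compact targets and all $n\ge4$. Both \cite{NSU} and \cite{SS} put $du$ in the Coulomb gauge and then take $n/2-1$ derivatives. They therefore need Uhlenbeck's construction \cite{U} of that gauge, and estimates for the connection and its higher derivatives from a nonlinear elliptic system. The $L^1_tL^\infty_x$ bound on the connection comes from a multiplication theorem in \cite{NSU}, and from Lorentz spaces and a refined endpoint Strichartz estimate in \cite{SS}.

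We reverse the order. We first take $n/2-1$ derivatives of $du$, then project onto the tangent space, and change gauge last. What the projection discards is a commutator, to which the Kato--Ponce inequality applies. The gauge is now differentiated only once, so a crude one will do. We use parallel transport in $r$ along the mollification $v(r)$ of $u$ at scale $r$. Its connection form $A$ is an integral of curvature, so that, up to a negligible boundary term,
\[
|A|\lesssim\int_0^\infty|\partial_rv|\,|dv|\,dr .
\]
The $L^1_tL^\infty_x$ bound follows by summing a geometric series. No elliptic equation is solved and no Lorentz space appears. The argument closes with the energy estimate and one non-endpoint Strichartz estimate. It is the same in even and odd dimensions, and it also gives higher regularity.

Several ingredients are borrowed. Transport along regularizations of the map is Tao's idea \cite{Tao1}, and Sterbenz and Tataru \cite{ST} gave an exactly orthogonal version with a continuous parameter. Our gauge may also be seen as Tao's caloric gauge \cite{Tao2} with convolution in place of the harmonic map heat flow. Lawrie, Oh and Shahshahani \cite{LOS} used the caloric gauge on hyperbolic spaces of dimension at least four, and observed that ordinary Strichartz estimates then suffice. The antisymmetric form of the connection goes back to H\'elein \cite{H} and Rivi\`ere \cite{R}. Turning orthogonality into a commutator is familiar from half-harmonic maps \cite{DR}; see \cite{RS} for wave systems with antisymmetric potentials. The uniqueness argument is that of \cite{SS}, and the smoothing of the data is that of Schoen and Uhlenbeck \cite{SU}. Our contribution is the order of operations just described and the proof that this gauge is then sufficient.

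Section 1 constructs the gauge and derives the gauged system. Section 2 recalls the standard inequalities and proves the commutator estimates, Proposition (2.8). Section 3 bounds the connection. Section 4 contains the a priori estimate, existence for regular data, and uniqueness. In section 5 we pass to critical data and obtain the main result, Theorem (5.2): small data in $\dot H^{n/2}\times\dot H^{n/2-1}$ give a unique global wave map, which obeys all the Strichartz bounds and preserves an additional derivative.

As in \cite{NSU}, the target is compact and we make no claim of continuous dependence in the critical norm. The auxiliary modified wave map system of \cite{NSU} is not needed and is not studied here.

\section*{1. Formulation of the problem and choice of gauge}

Let $n\ge4$, and let $M$ be a smooth compact Riemannian manifold without boundary, isometrically embedded in $\R^m$. We write $\nabla$ for the spatial gradient, $d$ for the space-time gradient, and $\Box=\partial^\alpha\partial_\alpha=\Delta-\partial_t^2$.

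Choose $h\in C_c^\infty(\R^m)$ equal to $\frac12(|y|^2-\operatorname{dist}(y,M)^2)$ near $M$, and let $\pi$ be its gradient and $\Pi=d\pi$ its Hessian. Near $M$, $\pi$ is the nearest point projection. The matrix $\Pi(y)$ is symmetric for all $y$, and for $y\in M$ it is the orthogonal projection onto $T_yM$.

For a map $u$ into $M$ put $P=\Pi(u)$ and $Q=I-P$. The wave map equation $P\Box u=0$ is equivalent to
\[
\Box u=N,\qquad N:=(\partial^\alpha P)\partial_\alpha u=d^2\pi(u)(\partial^\alpha u,\partial_\alpha u).\tag{1.1}
\]
Since $du$ is tangent and $P^2=P$, we have
\[
P\,du=du,\qquad P(\partial_\alpha P)P=0,\qquad PN=0.\tag{1.2}
\]
A \emph{wave map} is an $M$-valued distributional solution of (1.1) with $du\in L^2_{\rm loc}$. For such a map $u$ and $\partial_tu$ are continuous in $t$ as distributions, so Cauchy data make sense.

Throughout, $s=n/2-1$, $\Lambda=(-\Delta)^{1/2}$, $\|\cdot\|_p$ is the norm of $L^p(\R^n)$, and $\|f\|_{\dot H^\sigma}=\|\Lambda^\sigma f\|_2$. We regard $\dot H^s$ as a subspace of $L^n$, and set $H_\sigma=\dot H^s\cap\dot H^\sigma$ for $\sigma\ge s$. Implicit constants may depend on $M$, $n$ and the exponents, but never on the time interval.

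\statement{(1.3) Definition}{Data are pairs $(u_0,u_1)$ with $u_0\in M$ and $u_1\in T_{u_0}M$ almost everywhere, and $\nabla u_0,u_1\in\dot H^s$. We put
\[
D_\sigma=\|\nabla u_0\|_{\dot H^\sigma}+\|u_1\|_{\dot H^\sigma},
\]
so that $D_s$ is the $\dot H^{n/2}\times\dot H^{n/2-1}$ norm. The data are regular if $D_\sigma<\infty$ for all $\sigma\ge s$. A map $u:I\times\R^n\to M$ is regular if $du\in C^\infty(I;H_\sigma)$ for all $\sigma\ge s$.}

A regular map is smooth, and its derivatives are bounded on compact time intervals. It need not have a limit at spatial infinity.

Fix a real radial Schwartz function $\varphi$ whose Fourier transform equals $1$ on $|\xi|\le1$ and is supported in $|\xi|\le2$. For $r\ge0$ let
\[
J_rf(x)=\int f(x-ry)\varphi(y)\,dy .
\]

\statement{(1.4) Theorem}{Let $u$ be a regular map, let $v(r)=J_ru$, and let $R>0$. There is a smooth function $U(t,x)$ with values in $O(m)$ such that $A_\alpha:=\partial_\alpha U-U[P,\partial_\alpha P]$ satisfies, at every point,
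\[
|A|\lesssim|dv(R)|+\int_0^R|\partial_rv|\,|dv|\,dr.\tag{1.5}
\]}

\begin{proof}
For $\mu\in\{r,0,\dots,n\}$ put $\Omega_\mu=[\Pi(v),\partial_\mu\Pi(v)]$. These matrices are antisymmetric, whether or not $v$ is close to $M$. Hence the solution of the linear equation
\[
\partial_rV=V\Omega_r,\qquad V|_{r=R}=I,
\]
is smooth and orthogonal. Differentiating, we find
\[
\partial_r\bigl((\partial_\alpha V-V\Omega_\alpha)V^{-1}\bigr)=-V\bigl(\partial_r\Omega_\alpha-\partial_\alpha\Omega_r+[\Omega_r,\Omega_\alpha]\bigr)V^{-1}.
\]
Second derivatives of $v$ cancel on the right, because
\[
\partial_r\Omega_\alpha-\partial_\alpha\Omega_r=2[\partial_r\Pi(v),\partial_\alpha\Pi(v)].
\]
The right side is therefore $O(|\partial_rv||dv|)$. At $r=R$ we have $\partial_\alpha V-V\Omega_\alpha=-\Omega_\alpha=O(|dv(R)|)$. Integrate in $r$ and take $U=V|_{r=0}$.
\end{proof}

\statement{(1.6) Corollary}{Let $u$ be a regular wave map and $\sigma\ge s$. Put
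\[
\psi=\Lambda^\sigma du,\qquad b=UP\psi,\qquad w=Q\psi,\qquad G_{\alpha\beta}=A_\alpha P\psi_\beta+U(\partial_\alpha P)w_\beta .
\]
Then $\psi=U^{-1}b+w$, and
\[
\partial_\alpha b_\beta-\partial_\beta b_\alpha=G_{\alpha\beta}-G_{\beta\alpha},\qquad
\partial^\alpha b_\alpha=G^\alpha{}_\alpha+UP\Lambda^\sigma N.\tag{1.7}
\]}

\begin{proof}
By (1.2), $[P,\partial_\alpha P]P=-(\partial_\alpha P)P$. Hence $\partial_\alpha(UP)=A_\alpha P+U(\partial_\alpha P)Q$, and so
$\partial_\alpha b_\beta=G_{\alpha\beta}+UP\Lambda^\sigma\partial_\alpha\partial_\beta u$. Take the antisymmetric part and the trace.
\end{proof}

No derivative of $A$ occurs in (1.7).

\section*{2. Definitions and commutator estimates}

Let $\Delta_k=J_{2^{-k}}-J_{2^{1-k}}$, which localizes to $2^{k-1}\le|\xi|\le2^{k+1}$. All our Besov spaces have summation index $2$:
\[
\|f\|_{\dot B^\tau_p}^2=\sum_{k\in\mathbb Z}2^{2k\tau}\|\Delta_kf\|_p^2 .
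\]
We recall that $\dot B_2^\tau=\dot H^\tau$ and $\|\Lambda^\sigma f\|_{\dot B^\tau_p}\sim\|f\|_{\dot B_p^{\tau+\sigma}}$. Bernstein's inequality gives $\dot B^\tau_p\subset\dot B^{\tau-n/p+n/p'}_{p'}$ for any $p'\ge p$. The Littlewood--Paley inequality gives $\|\Lambda^\tau f\|_p\lesssim\|f\|_{\dot B^\tau_p}$ for $2\le p<\infty$. In particular, with $Y=\dot B^0_{2n}$,
\[
\|f\|_{2n}+\|f\|_{\dot B^{-1/2}_\infty}\lesssim\|f\|_Y,\qquad
\|f\|_n+\|f\|_{\dot B^{-1/2}_{2n}}\lesssim\|f\|_{\dot H^s}.\tag{2.1}
\]
We write $2^*=2n/(n-2)$.

\statement{(2.2) Definition}{A pair $(q,p)\in[2,\infty]^2$ is admissible if $\frac1q+\frac{n-1}{2p}\le\frac{n-1}4$, and sharp if equality holds. We put
\[
\gamma=\gamma(q,p)=\frac n2-\frac np-\frac1q,\qquad S^{q,p}=L^q_t\dot B_p^{-\gamma}.
\]}

Thus $S^{\infty,2}=L^\infty_tL^2_x$. Since $\dot H^{1/q}\subset\dot B_p^{-\gamma}$ and $\|f\|_{\dot H^{1/q}}\le\|f\|_2^{1-2/q}\|f\|_{\dot H^{1/2}}^{2/q}$, we have
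\[
\|f\|_{S^{q,p}}\lesssim\|f\|_{L^\infty_tL^2_x}+\|f\|_{L^2_t\dot H^{1/2}}.\tag{2.3}
\]
As $n\ge4$, we may fix $p_0$ with $\frac{2(n-1)}{n-3}<p_0<\frac{2n}{n-3}$. The pair $(2,p_0)$ is admissible and has $0<\gamma<1$. Since $p_0\le2n$, Bernstein's inequality gives
\[
\|f\|_{L^2_tY}\lesssim\|\Lambda^sf\|_{S^{2,p_0}}.\tag{2.4}
\]

We quote two standard theorems.

\statement{(2.5) Theorem (Strichartz estimates \cite{GV,KT})}{If $n\ge4$ and $(q,p)$ is admissible, then $\|e^{\pm it\Lambda}\Delta_kf\|_{L^q_tL^p_x}\lesssim2^{k\gamma}\|\Delta_kf\|_2$. Hence, by Minkowski's inequality, $\|e^{\pm it\Lambda}f\|_{S^{q,p}}\lesssim\|f\|_2$.}

Only the pairs $(\infty,2)$ and $(2,p_0)$ are needed to construct the solution. The others serve to prove the corresponding bounds in Theorem (5.2).

\statement{(2.6) Theorem (Kato--Ponce inequalities \cite{KP,GO,Li})}{Let $\sigma\ge1$, $1<p<\infty$, $2\le p_i\le\infty$, and $\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}$. For Schwartz functions,
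\[
\|\Lambda^\sigma(fg)\|_p\lesssim\|\Lambda^\sigma f\|_{p_1}\|g\|_{p_2}+\|f\|_{p_3}\|\Lambda^\sigma g\|_{p_4},\tag{a}
\]
and, if all $p_i$ are finite,
\[
\|[\Lambda^\sigma,F]g\|_p\lesssim\|\Lambda^{\sigma-1}\nabla F\|_{p_1}\|g\|_{p_2}+\|\nabla F\|_{p_3}\|\Lambda^{\sigma-1}g\|_{p_4}.\tag{b}
\]}

Part (b) is Theorem 1.9 of \cite{Li}, made homogeneous by scaling. Both parts extend to bounded $F$ and $\nabla F,f,g\in\dot H^s$ with $\Lambda^\sigma g\in L^2$. To see this, apply $\sum_{|k|\le j}\Delta_k$ to each function. The truncations lie in $H^\infty$, where the inequalities hold by density, and truncation increases the right sides by at most a fixed factor. Along a subsequence the truncations of $F$ converge boundedly and pointwise to $F$ minus a constant, and constants commute with $\Lambda^\sigma$. So the expressions on the left converge as distributions.

The next lemma is also standard. We include a proof because our maps do not decay.

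\statement{(2.7) Lemma}{Let $\sigma\ge s$ and $\Phi\in C_c^\infty(\R^m)$. If $u:\R^n\to\R^m$ is bounded and $\nabla u,g\in H_\sigma$, then
\begin{align*}
\|\nabla\Phi(u)\|_{\dot H^\sigma}&\lesssim\|\nabla u\|_{\dot H^\sigma},\\
\|\Phi(u)g\|_{\dot H^\sigma}&\lesssim(1+\|\nabla u\|_n)\|g\|_{\dot H^\sigma}+\|\nabla u\|_{\dot H^\sigma}\|g\|_n,
\end{align*}
with constants depending on $\Phi$ and on a bound for $\|u\|_\infty$.}

\begin{proof}
Fix an integer $L>\sigma+1$ and let $v=J_{2^{-k}}u$. The chain rule and the Gagliardo--Nirenberg inequality $\|\nabla^jv\|_{2L/j}\lesssim\|v\|_\infty^{1-j/L}\|\nabla^Lv\|_2^{j/L}$ of \cite{N} give $\|\nabla^L\Phi(v)\|_2\lesssim\|\nabla^Lv\|_2$. Hence
\[
\|\Delta_k\Phi(u)\|_2\lesssim\|u-v\|_2+2^{-kL}\|\nabla^Lv\|_2\lesssim\sum_j\min(1,2^{L(j-k)})\|\Delta_ju\|_2 .
\]
Multiply by $2^{k(\sigma+1)}$ and use Young's inequality for sequences to get the first bound. For the second, write $\Lambda^\sigma(\Phi(u)g)=\Phi(u)\Lambda^\sigma g+[\Lambda^\sigma,\Phi(u)]g$. Apply (2.6)(b) with $(p_1,\dots,p_4)=(2^*,n,n,2^*)$, and then Sobolev's inequality.
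\end{proof}

The geometry enters through the following proposition. The normal part of $\Lambda^\sigma du$ is quadratic in $du$, and the tangential part of $\Lambda^\sigma N$ is cubic.

\statement{(2.8) Proposition (Main commutator estimates)}{Let $u$ be a regular map and $\sigma\ge s$. Put $\psi=\Lambda^\sigma du$ and $w=Q\psi$. At any time when $\|du\|_{\dot H^s}\le1$,
\begin{align*}
\|w\|_2&\lesssim\|du\|_n\|\psi\|_2,\tag{a}\\
\|w\|_{2n/(n-1)}\lesssim\|w\|_{\dot H^{1/2}}&\lesssim\|du\|_{2n}\|\psi\|_2,\tag{b}\\
\|P\Lambda^\sigma N\|_2&\lesssim\|du\|_{2n}^2\|\psi\|_2.\tag{c}
\end{align*}}

\begin{proof}
We have $|dP|\lesssim|du|$, and $\|dP\|_{\dot H^\sigma}\lesssim\|\psi\|_2$ by Lemma (2.7). By Sobolev's inequality, $\Lambda^{\sigma-1}dP$ and $\Lambda^{\sigma-1}du$ have $L^{2^*}$ norm $O(\|\psi\|_2)$. The identities (1.2) give
\[
w=[\Lambda^\sigma,P]du,\qquad
\Lambda w=[\Lambda^{\sigma+1},P]du-[\Lambda,P]\psi,\qquad
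P\Lambda^\sigma N=-[\Lambda^\sigma,P]N .
\]
We apply (2.6)(b) to each commutator.

For (a), use the exponents $(2^*,n,n,2^*)$.

For (b), use $(2,2n,2n,2)$ in $[\Lambda^{\sigma+1},P]du$ and $(2n,2,2n,2)$ in $[\Lambda,P]\psi$. This gives $\|\Lambda w\|_{2n/(n+1)}\lesssim\|du\|_{2n}\|\psi\|_2$. Now use the Sobolev embeddings $\dot W^{1,2n/(n+1)}\subset\dot H^{1/2}\subset L^{2n/(n-1)}$.

For (c), the exponents $(2^*,n,2n,\frac{2n}{n-1})$ give
\[
\|P\Lambda^\sigma N\|_2\lesssim\|\psi\|_2\|N\|_n+\|du\|_{2n}\|\Lambda^{\sigma-1}N\|_{2n/(n-1)} .
\]
Here $\|N\|_n\lesssim\|du\|_{2n}^2$. By Sobolev's inequality and (2.6)(a), applied to $N=(\partial^\alpha P)\partial_\alpha u$,
\[
\|\Lambda^{\sigma-1}N\|_{2n/(n-1)}\lesssim\|\Lambda^\sigma N\|_{2n/(n+1)}\lesssim\|du\|_{2n}\|\psi\|_2.\qedhere
\]
\end{proof}

\noindent\textbf{Remark.} When $n=4$ and $\sigma=s=1$, one may use $\nabla$ in place of $\Lambda$. The commutator identities then reduce to the product rule: $Q\nabla du=(\nabla P)du$ and $P\nabla N=-(\nabla P)N$.

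\section*{3. Estimates for the connection 1-form and the gauge}

\statement{(3.1) Proposition}{The gauge of Theorem (1.4) satisfies, at each time,
\[
\|A\|_\infty\lesssim R^{-1}\|du\|_n+\|du\|_Y^2,\qquad
\|\nabla U\|_n\lesssim\|du\|_{\dot H^s}+\|du\|_{\dot H^s}^2 .
\]}

\begin{proof}
Let $p=n$ or $p=\infty$, and put $c_k=\|\Delta_kdu\|_{2p}$. We have
\[
dv=J_rdu,\qquad\partial_rv=-\int y\cdot\nabla u(x-ry)\,\varphi(y)\,dy .
\]
Both are convolutions of $du$ with kernels of bounded $L^1$ norm and Fourier support in $|\xi|\le2/r$. Hence $\|\partial_rv\|_{2p}+\|dv\|_{2p}\lesssim\sum_{2^k<4/r}c_k$, and
\[
\int_0^\infty\|\partial_rv\|_{2p}\|dv\|_{2p}\,dr\lesssim\sum_{j,k}2^{-\max(j,k)}c_jc_k
=\sum_{j,k}2^{-|j-k|/2}\,(2^{-j/2}c_j)(2^{-k/2}c_k)\lesssim\sum_k2^{-k}c_k^2 .
\]
By (1.5), $\|A\|_p\lesssim\|J_Rdu\|_p+\|du\|^2_{\dot B_{2p}^{-1/2}}$. To finish, use (2.1), the bound $\|J_Rdu\|_p\lesssim R^{n/p-1}\|du\|_n$, and $|dU|\lesssim|A|+|du|$.
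\end{proof}

One derivative of $U$ is enough to undo the change of gauge.

\statement{(3.2) Lemma}{Let $\|U\|_\infty+\|\nabla U\|_n\lesssim1$, $2\le p\le\infty$ and $0<\gamma<1$. Then $\|Uf\|_{\dot B_p^{-\gamma}}\lesssim\|f\|_{\dot B_p^{-\gamma}}$ for $f\in L^2$.}

\begin{proof}
Write $\Delta_jf=\sum_i\partial_iF_i$ with $F_i=\Delta^{-1}\partial_i\Delta_jf$, so that $\|F_i\|_p\lesssim2^{-j}\|\Delta_jf\|_p$. Then
\[
U\Delta_jf=\sum_i\bigl(\partial_i(UF_i)-(\partial_iU)F_i\bigr).
\]
Let $\frac1\rho=\frac1n+\frac1p$. Both $\Delta_k\partial_i:L^p\to L^p$ and $\Delta_k:L^\rho\to L^p$ have norm $O(2^k)$. Together with the trivial bound, this gives
\[
\|\Delta_k(U\Delta_jf)\|_p\lesssim\min(1,2^{k-j})\|\Delta_jf\|_p .
\]
The sequence $2^{-l\gamma}\min(1,2^l)$ is summable over $l\in\mathbb Z$, so Young's inequality applies.
\end{proof}

\section*{4. The gauged wave map system}

We begin with the linear estimate for (1.7). Space-time norms are taken over $[0,T]\times\R^n$.

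\statement{(4.1) Lemma}{Let $b_0,\dots,b_n\in H^1((0,T)\times\R^n)$ be real, and put $f=\partial^\alpha b_\alpha$ and $g_{\alpha\beta}=\partial_\alpha b_\beta-\partial_\beta b_\alpha$. For every admissible pair,
\[
\|b\|_{S^{q,p}}\lesssim\|b(0)\|_2+\|f\|_{L^1_tL^2_x}+\|g\|_{L^1_tL^2_x}.
\]}

\begin{proof}
Let $\mathcal R_j=\Lambda^{-1}\partial_j$ and $z_j=b_j+i\mathcal R_jb_0$ for $1\le j\le n$. We have $\partial_tb_j=\partial_jb_0+g_{0j}$, $\partial_tb_0=\sum_k\partial_kb_k-f$ and $\partial_jb_k=\partial_kb_j+g_{jk}$. Therefore
\[
(\partial_t+i\Lambda)z_j=g_{0j}+i\sum_k\mathcal R_kg_{jk}-i\mathcal R_jf .
\]
Theorem (2.5) and Duhamel's formula give the stated bound for $z_j$. Finally $b_j=\operatorname{Re}z_j$ and $b_0=-\sum_j\mathcal R_j\operatorname{Im}z_j$, and the $\mathcal R_j$ are bounded on every $\dot B^\tau_p$.
\end{proof}

\statement{(4.2) Theorem (A priori estimate)}{There is $\delta=\delta(n,M)>0$ with the following property. If $u$ is a regular wave map on $[0,T]$ and
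\[
K(T):=\|du\|_{L^\infty_t\dot H^s}+\|du\|_{L^2_tY}\le\delta,
\]
then $\|\Lambda^\sigma du\|_{S^{q,p}}\lesssim D_\sigma$ for $\sigma\in\{s,s+1,s+2\}$ and all admissible $(q,p)$.}

\begin{proof}
Let $\delta\le1$, and take $R=T/\delta$ in Theorem (1.4). By Proposition (3.1),
\[
\|A\|_{L^1_tL^\infty_x}\lesssim\delta^2,\qquad\|\nabla U\|_{L^\infty_tL^n_x}\lesssim1 .
\]
We use the notation of Corollary (1.6) and set $X=\|\psi\|_{L^\infty_tL^2_x}$, which is finite. By (2.1) and Proposition (2.8),
\begin{gather*}
\|G\|_{L^1_tL^2_x}\lesssim\|A\|_{L^1_tL^\infty_x}X+\|du\|_{L^2_tL^{2n}_x}\|w\|_{L^2_tL^{2n/(n-1)}_x}\lesssim\delta^2X,\\
\|P\Lambda^\sigma N\|_{L^1_tL^2_x}\lesssim\delta^2X .
\end{gather*}
Since $u$ is regular, $dU$ and $dP$ are bounded, so $b\in H^1((0,T)\times\R^n)$. We apply Lemma (4.1) to the system (1.7), and we bound $w$ by (2.3) and (2.8)(a),(b). This gives
\[
\|b\|_{S^{q,p}}\lesssim D_\sigma+\delta^2X,\qquad\|w\|_{S^{q,p}}\lesssim\delta X .
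\]

Now recall that $\psi=U^{-1}b+w$ with $U$ orthogonal. The pair $(\infty,2)$ gives $X\lesssim D_\sigma+\delta X$. Hence $X\lesssim D_\sigma$ once $\delta$ is fixed small enough. Lemma (3.2), applied to $U^{-1}=U^T$, then gives $\|\psi\|_{S^{q,p}}\lesssim D_\sigma$ whenever $0<\gamma<1$.

This covers $(2,p_0)$. It also covers each sharp pair with $q<\infty$, for which $\gamma=\frac{n+1}{(n-1)q}\le\frac56$. The remaining pairs follow by Bernstein's inequality from the sharp pair with the same $q$.
\end{proof}

\statement{(4.3) Theorem (Existence for regular data)}{There is $\varepsilon_0>0$ such that regular data with $D_s<\varepsilon_0$ give a regular wave map on $\R\times\R^n$. The bounds of Theorem (4.2) hold for it globally in time.}

\begin{proof}
We first recall the classical local theory. Regard (1.1) as an equation for an $\R^m$-valued function $u=u_0+z$. For $\sigma\ge s+2$ the space $H_\sigma$ embeds in $L^\infty$, and it is an algebra by (2.6)(a). By Lemma (2.7), the map $(z,dz)\mapsto N$ is Lipschitz from bounded sets of $H_\sigma$ into $H_\sigma$. We also have
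\[
\|du(t)\|_{H_\sigma}\lesssim\|du(0)\|_{H_\sigma}+\int_0^t\|\Box u\|_{H_\sigma},\qquad z(t)=\int_0^t\partial_tu .
\]
So Picard iteration gives a solution with $du\in C_tH_\sigma$, which continues as long as $\|du\|_{H_\sigma}$ is bounded. The same two results give $\|N\|_{H_\sigma}\le C\|du\|_{H_\sigma}$, where $C$ depends only on $\sigma$, $\|u\|_\infty$ and $\|du\|_{H_{s+2}}$. By Gronwall's inequality, $du$ stays in every $H_\sigma$ as long as $\|du\|_{H_{s+2}}$ is bounded. The equation then gives smoothness in time.

To see that $u$ stays on $M$, put $\rho=u-\pi(u)$. It has zero data and satisfies
\[
\Box\rho=-\Pi(u)\,d^2\pi(u)(\partial^\alpha u,\partial_\alpha u).
\]
While $u$ is near $M$, the right side vanishes if $u$ is replaced by the $M$-valued map $\pi(u)$, by (1.2). Since $du$ is bounded, $|\Box\rho|\le C(|\rho|+|d\rho|)$. The energy inequality on light cones gives $\rho=0$, and by continuity $u$ never leaves $M$.

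The function $K(T)$ is continuous, since $H_{s+1}\subset Y$, and $K(0)\lesssim D_s$. By Theorem (4.2) and (2.4), $K(T)\le\delta$ implies $K(T)\lesssim D_s$. If $\varepsilon_0$ is small, it follows that $K(T)\le\delta/2$ throughout the interval of existence. Theorem (4.2) now bounds $\|du\|_{H_{s+2}}$, so the solution exists for all $t\ge0$. Negative times follow by reflection.
\end{proof}

Uniqueness needs neither a gauge nor smallness. We follow \cite{SS}, adding a weight because the energy may be infinite.

\statement{(4.4) Theorem (Uniqueness)}{Two wave maps $u,\tilde u$ on $[0,T]\times\R^n$ with the same data and with $du,d\tilde u\in L^2_tL^{2n}_x$ are equal.}

\begin{proof}
Put $z=u-\tilde u$ and $\mu=|du|+|d\tilde u|$. By (1.2),
\[
P\Box z=(\tilde P-P)\tilde N,\qquad Q\partial_tz=(P-\tilde P)\partial_t\tilde u .
\]
Thus $|P\Box z|\lesssim\mu^2|z|$ and $|Q\partial_tz|\lesssim\min(\mu|z|,|dz|)$. Also $|\Box z|\lesssim\mu^2|z|+\mu|dz|$. Therefore
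\[
|\Box z\cdot\partial_tz|\le|P\Box z||\partial_tz|+|\Box z||Q\partial_tz|\lesssim\mu^2|z||dz| .
\]
Let $\chi=\exp(-\sqrt{1+|x|^2})$ and $\zeta=\chi z$. Then $\zeta$ has zero data, and
\[
\Box\zeta=\chi\Box z+2\nabla\chi\cdot\nabla z+(\Delta\chi)z\in L^1_tL^2_x .
\]
By linear theory $\zeta\in C_tH^1\cap C^1_tL^2$, and the energy identity holds. Put $E=\|\zeta\|_2^2+\|d\zeta\|_2^2$. Since $|\nabla\chi|+|\Delta\chi|\lesssim\chi$, we have $\|\chi dz\|_2^2\lesssim E$ and
\[
E'\lesssim E+\|\mu\|_{2n}^2\|\zeta\|_{2^*}\|\chi dz\|_2\lesssim(1+\|\mu\|_{2n}^2)E .
\]
Gronwall's inequality gives $E=0$.
\end{proof}

\section*{5. The passage to critical data}

\statement{(5.1) Lemma}{If $D_s$ is small enough, there are regular data $(u_0^r,u_1^r)$, $r>0$, such that $\|u_0^r-u_0\|_n+\|u_1^r-u_1\|_n\to0$ as $r\to0$. Their norms satisfy $D^r_\sigma\lesssim D_\sigma$ for each $\sigma\ge s$, uniformly in $r$.}

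\begin{proof}
For $v=J_ru_0$ we have $\|v-u_0\|_n\lesssim r\|\nabla u_0\|_n$ and $\|\nabla v\|_\infty\lesssim r^{-1}\|\nabla u_0\|_n$. Averaging
\[
\operatorname{dist}(v(x),M)\le|v(x)-v(y)|+|v(y)-u_0(y)|
\]
over $|y-x|<r$ gives $\operatorname{dist}(v(x),M)\lesssim D_s$. So $u_0^r=\pi(v)$ takes values in $M$. Put $u_1^r=\Pi(u_0^r)J_ru_1$. Lemma (2.7) gives regularity and the bounds. Convergence follows from $u_0=\pi(u_0)$, $u_1=\Pi(u_0)u_1$ and dominated convergence.
\end{proof}

\statement{(5.2) Theorem}{Let $n\ge4$ and let $M$ be a compact Riemannian manifold, for instance a compact Lie group or a compact symmetric space. There is $\varepsilon>0$ such that the following holds for all data whose $\dot H^{n/2}\times\dot H^{n/2-1}$ norm $D_s$ is less than $\varepsilon$.
\begin{enumerate}
\item There is a wave map $u:\R\times\R^n\to M$ with these data such that, for every admissible $(q,p)$,
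\[
\|du\|_{L^\infty_t\dot H^{n/2-1}}+\|du\|_{L^2_tL^{2n}_x}+\|du\|_{L^q_t\dot B_p^{1/q+n/p-1}}\lesssim D_s .
\]
\item Any wave map $\tilde u$ with the same data, on a time interval containing $0$, coincides with $u$ provided that $d\tilde u\in L^2_tL^{2n}_x$ locally in time.
\item If the data also lie in $\dot H^{n/2+1}\times\dot H^{n/2}$, then $d^2u$ satisfies the bounds in {\rm(1)} with $D_{s+1}$ on the right. If the data are regular, so is $u$.
\end{enumerate}}

\begin{proof}
Let $u^r$ be the solutions given by Theorem (4.3) for the data of Lemma (5.1). Since $s-\gamma=1/q+n/p-1$, they satisfy the bounds in (1) uniformly in $r$, by (2.1) and (2.4).

By Sobolev's inequality, $du^r$ is bounded in $L^\infty_tL^n_x$ and $\nabla du^r$ is bounded in $L^\infty_tL^{n/2}_x$. By (1.1), $\partial_t^2u^r$ is then bounded in $L^\infty_tL^{n/2}_x$. As $n/2\ge2$, the theorems of Rellich and Arzel\`a--Ascoli give a sequence $r\to0$ along which $u^r\to u$ and $du^r\to du$ in $L^2_{\rm loc}(\R^n)$, locally uniformly in $t$. The right side of (1.1) converges in $L^1_{\rm loc}$. Hence $u$ is a wave map into $M$ with data $(u_0,u_1)$. For each $t$ we have $du^r(t)\to du(t)$ weakly in $L^n$, so $\Delta_kdu^r\to\Delta_kdu$ pointwise. Fatou's lemma gives (1).

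Part (2) is Theorem (4.4).

For (3), Theorem (4.2) with $\sigma=s+1$ gives the bounds for $\nabla du^r$. It remains to treat $\partial_t^2u^r=\Delta u^r-N^r$. By (2.6)(a) and Sobolev's inequality, as in the proof of Proposition (2.8),
\[
\|N^r\|_{\dot H^s}\lesssim\|du^r\|_n\|du^r\|_{\dot H^{s+1}},\qquad
\|N^r\|_{\dot H^{s+1/2}}\lesssim\|du^r\|_{2n}\|du^r\|_{\dot H^{s+1}} .
\]
So (2.3) gives $\|\Lambda^sN^r\|_{S^{q,p}}\lesssim D_{s+1}$. For each $t$, $d^2u^r(t)\to d^2u(t)$ weakly in $L^{n/2}$, and we use Fatou's lemma again. The last assertion follows from Theorems (4.3) and (4.4).
\end{proof}

\noindent\textbf{Remark.} For a matrix group, \cite{NSU} measures the velocity by $u_0^{-1}u_1$. By Lemma (2.7) this gives the same smallness condition up to constants, and so does a change of embedding of $M$. For $p<\infty$ the Besov bounds in (1) and (3) imply the bounds in $L^q_t\dot W^{1/q+n/p-1,p}$ considered there. The uniqueness class in (2) contains the class $du\in L^\infty_tL^n_x\cap L^2_tL^{2n}_x$ of \cite{NSU}. Thus $u$ is the wave map obtained in that paper.

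\end{document}
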